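# On Honda's problem for hypergeometric formal groups and Gauss congruences for closed forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all the Fuchsian hypergeometric series $f\in\mathbb Q[[z]]$ and all the integers $N\ge1$ such that $\int f(x^N)\,dx$ is the logarithm of a formal group law that is $p$-integral for almost all primes $p$. The criterion is a finite condition on Christol's step functions. We compute the heights and characteristic polynomials of these laws, and we prove that each order contains only finitely many non-additive examples, up to rescaling. We also show that, for finite sums of interlaced hypergeometric sequences, Gauss congruences follow from their reductions modulo $p$.

## 1. Introduction

To a series $L(x)=\sum_{m\ge1}b_mx^m/m$ with $b_m\in\mathbb Q$ and $b_1=1$, one attaches the formal group law
$$F(x,y)=L^{-1}\big(L(x)+L(y)\big).$$
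We call a series or a sequence *almost integral* if its coefficients lie in $\mathbb Z_p$ for all but finitely many primes $p$. It can happen that $F$ is almost integral while $L$ is not. For instance, $L=\int dx/\sqrt{1-x^4}$ gives Euler's addition law
$$F(x,y)=\frac{x\sqrt{1-y^4}+y\sqrt{1-x^4}}{1+x^2y^2}\in\mathbb Z[1/2][[x,y]].$$

Honda [Ho2] raised the problem of finding the differential equations whose solutions $L'$ produce almost integral laws, and he constructed examples from certain hypergeometric equations. Vlasenko [Vl] later treated generating series of integral factorial ratios. Both works rest on the following theorem.

**Theorem A** (Honda [Ho1]; see [Vl, §1]). *We have $F\in\mathbb Z_p[[x,y]]$ if and only if either $L\in\mathbb Z_p[[x]]$, or there are $h\ge1$, $u_1,\dots,u_{h-1}\in p\mathbb Z_p$ and $u_h\in\mathbb Z_p^\times$ such that*
$$b_m-\sum_{i=1}^hp^{i-1}u_i\,b_{m/p^i}\in m\mathbb Z_p\qquad(m\ge1),\tag{1.1}$$
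*where $b_t=0$ if $t\notin\mathbb Z$. In the first case $F$ has infinite height. In the second case it has height $h$ and characteristic polynomial $p-\sum u_iT^i$.*

In this article we solve Honda's problem for all the series
$$f(z)=\sum_{n\ge0}Q(n)z^n,\qquad Q(n)=c^n\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_r)_n},\qquad L(x)=\int_0^xf(t^N)\,dt.\tag{1.2}$$
Here $c\in\mathbb Q^\times$, $N\ge1$, $r\ge0$, and $\boldsymbol\alpha,\boldsymbol\beta$ are disjoint Galois-stable tuples in $\overline{\mathbb Q}\setminus\mathbb Z_{\le0}$. Thus $b_{Nn+1}=Q(n)$, and the other $b_m$ vanish. Irrational parameters are controlled by the next result.

**Theorem B** (Galochkin [Ga]). *If $f$ is a $G$-function, then its irrational parameters can be arranged in pairs $(\alpha_i,\beta_j)$ such that $\alpha_i-\beta_j$ is a positive integer.*

### 1.1. Notations

For $x\in\mathbb Q$, let $\langle x\rangle\in(0,1]$ be congruent to $x$ modulo $\mathbb Z$. When the parameters are rational, we use the following notations.

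- The integer $d$ is the least common denominator of $1/N$ and of the parameters, and $G=(\mathbb Z/d\mathbb Z)^\times$.
- For $a\in G$ and $y\in\mathbb R$, we set
$$\xi_a(y)=\sum_{i=1}^r\Big(\big\lfloor y-\langle a\alpha_i\rangle\big\rfloor-\big\lfloor y-\langle a\beta_i\rangle\big\rfloor\Big).$$
These are Christol's functions [Ch] for the parameters reduced to $(0,1]$, extended periodically.
- We set $k=\#\{i:\beta_i=1/N\}-\#\{i:\alpha_i=1/N\}$ and $\eta(a)=k+\xi_a(a/N)$.
- The subgroup $H\subset G$ consists of the $a\equiv1 \bmod N$ such that $\xi_a=\xi_1$.

We say that *Condition* $(C)$ holds if the parameters are rational and:

- $(C_1)$ they all lie in $[1/N,\,1+1/N]$;
- $(C_2)$ $\xi_a(y)\ge0$ for all $a\in G$ and all $y\in\mathbb R$;
- $(C_3)$ $\eta(1)=0$, and $\eta(a)\ge1$ for all $a\in G\setminus H$.

### 1.2. Statements of the results

**Theorem 1.** *For $f$ and $L$ as in (1.2), the following assertions are equivalent:*

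- *(i) $F$ is almost integral;*
- *(ii) $f$ is almost integral and, for almost all $p$, we have $b_{pm}\equiv b_pb_m \bmod p$ for all $m\ge1$;*
- *(iii) $L$ is almost integral, or Condition $(C)$ holds.*

If $L$ is almost integral, then $F$ is isomorphic to the additive law at almost all primes. The next theorem describes the other case. We write $\Gamma_p$ for Morita's Gamma function and $\omega$ for the Teichmüller character.

**Theorem 2.** *Assume $(C)$. Let $p>\max(d,2)$ be a prime with $v_p(c)=0$, and let $h$ be the order of $p$ in $G/H$. If $\eta(p^i)\ge2$ for some $i$, then $L\in\mathbb Z_p[[x]]$. Otherwise $F$ is $p$-integral of height $h$, with characteristic polynomial $p-uT^h$, where*
$$u=(-1)^{h-1+hk}\,\omega(c)^{\frac{p^h-1}{N}}\prod_{i=0}^{h-1}\prod_{j=1}^r\frac{\Gamma_p\big(\langle p^i(\alpha_j-\frac1N)\rangle\big)\,\Gamma_p\big(\langle p^i\beta_j\rangle\big)}{\Gamma_p\big(\langle p^i\alpha_j\rangle\big)\,\Gamma_p\big(\langle p^i(\beta_j-\frac1N)\rangle\big)}.$$

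**Theorem 3.** *For each $r$, only finitely many triples $(N,\boldsymbol\alpha,\boldsymbol\beta)$ satisfy $(C)$.*

*Remarks.*

- The two cases in (iii) exclude each other, because $(C)$ gives height one at the large primes $p\equiv1\bmod d$.
- Assertion (iii) can be checked in finitely many steps. For $(C)$ this is clear. The almost integrality of $L$ reduces to the case of rational parameters (Section 5.3), where it is decided by Christol's criterion [Ch].

The law $F$ is strictly isomorphic to the multiplicative law over $\mathbb Z_p$ exactly when the *Gauss congruences* $b_{pm}-b_m\in pm\mathbb Z_p$ hold for all $m\ge 1$. For this case we can treat a much larger class of sequences.

We call a sequence $(b_m)_{m\ge1}$ of rational numbers a *closed form of period $N$* if, for each $j$ and all large $n$, the number $b_{Nn+j}$ is given by a finite sum of expressions
$$R(n)\,c^n\,\frac{(\alpha_1)_n\cdots(\alpha_r)_n}{(\beta_1)_n\cdots(\beta_r)_n},\qquad R\in\overline{\mathbb Q}(n),\quad c\in\overline{\mathbb Q}^\times,\quad\alpha_i,\beta_i\in\mathbb Q\setminus\mathbb Z_{\le0}.$$
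We do not require $b_1=1$ here.

**Theorem 4.** *Let $(b_m)$ be an almost integral closed form. If, for almost all $p$, we have $b_{pm}\equiv b_m\bmod p$ for all $m$, then $(b_m)$ satisfies the Gauss congruences for almost all $p$.*

In period one we obtain an explicit classification.

**Corollary.** *A closed form of period $1$ is almost integral and satisfies the Gauss congruences for almost all $p$ if and only if it can be written*
$$b_m=\sum_i\rho_i\,c_i^m\,\frac{(\boldsymbol\alpha_i)_m}{(\boldsymbol\beta_i)_m}\qquad(m\ge1),$$
*with $\rho_i,c_i\in\overline{\mathbb Q}^\times$ and distinct triples $(c_i,\boldsymbol\alpha_i,\boldsymbol\beta_i)$, in such a way that, for some $d$:*

1. *$\boldsymbol\alpha_i$ and $\boldsymbol\beta_i$ are disjoint multisets of equal size in $\frac1d\mathbb Z\cap(0,1]$ satisfying $(C_2)$;*
2. *for all $\sigma\in\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$, the map $(\rho,c,\boldsymbol\alpha,\boldsymbol\beta)\mapsto(\rho,\sigma c,\langle a\boldsymbol\alpha\rangle,\langle a\boldsymbol\beta\rangle)$ permutes the summands, where $a$ is defined by $\sigma(e^{2\pi i/d})^a=e^{2\pi i/d}$.*

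### 1.3. Structure of the paper

Section 2 contains examples and a comparison with the literature. The $p$-adic tools are gathered in Section 3. Theorems 2, 1, 3 and 4 are proved in Sections 4, 5, 6 and 7 respectively.

## 2. Comments on the results and comparison with earlier ones

### 2.1. An example

Take $N=9$, $\boldsymbol\alpha=(4/9,5/9,8/9)$ and $\boldsymbol\beta=(2/3,1,1)$. Then $k=0$, $H=\{1\}$, and we have the following table.

| $a$ | 1 | 2 | 4 | 5 | 7 | 8 |
|---|---|---|---|---|---|---|
| $9\langle a\boldsymbol\alpha\rangle$ | 4, 5, 8 | 1, 7, 8 | 2, 5, 7 | 2, 4, 7 | 1, 2, 8 | 1, 4, 5 |
| $9\langle 2a/3\rangle$ | 6 | 3 | 6 | 3 | 6 | 3 |
| $\eta(a)$ | 0 | 1 | 1 | 1 | 1 | 2 |

Condition $(C)$ holds, so $F$ is almost integral. For large $p$, the height is $1$ if $p\equiv1\bmod 9$, it is $3$ if $p\equiv4,7\bmod9$, and it is infinite otherwise.

The conjugate tuples $(1/9,4/9,5/9)$ and $(1/3,1,1)$ also give an almost integral $f$. With $N=9$ they satisfy $\eta(4)=0$, and the corresponding law is not almost integral.

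### 2.2. The orders $0$ and $1$

If $r=0$, then $(C)$ holds exactly for $N\le2$.

Let $r=1$ and assume $(C)$. If $\alpha\equiv\beta\bmod\mathbb Z$, then $\eta(1)=k=\pm1$, which is excluded. Hence $(C_2)$ for $a=\pm1$ forces $\beta\in\mathbb Z$ and $\alpha\notin\mathbb Z$, so that $H=\{1\}$.

If $N=1$ or $\alpha=1/N$, then $\eta$ is constant. This leaves $(N,\alpha,\beta)=(1,3/2,2)$ and $(2,1/2,1)$.

In all other cases we have $\beta=1$, $1/N<\alpha<1$ and $\eta(a)+\eta(-a)=1$. Thus $(C_3)$ means $d\in\{3,4,6\}$. We obtain the twelve integrals $\int(1-cx^N)^{-\alpha}dx$ listed below.

| $N$ | 2 | 3 | 4 | 6 |
|---|---|---|---|---|
| $\alpha$ | $\frac23,\frac34,\frac56$ | $\frac12,\frac23,\frac56$ | $\frac12,\frac34$ | $\frac13,\frac12,\frac23,\frac56$ |

### 2.3. Comparison with earlier results

- Honda [Ho2] studied lower parameters equal to $1$ and upper parameters in $\frac1N\mathbb Z$. Vlasenko [Vl, §4.3] gave a prime-by-prime criterion, with heights and characteristic polynomials, for integral factorial ratios. The example of Section 2.1 belongs to neither class. Our proof of Theorem 2 follows their strategy of verifying a functional equation for $L$. The new points are the treatment of arbitrary parameters, the converse in Theorem 1, and Theorem 3.
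- For linear recurrence sequences, the Corollary is Minton's theorem [Mi]. For a single hypergeometric sequence, the classification is due to Delaygue and Rivoal [DR1, Theorem 4], [DR2, Proposition 1].
- For algebraic generating series, the conclusion of Theorem 4 was proved by Bostan [Bo], using [DR1]. In [Bo, §4] he asked for which other sequences it holds. Theorem 4 gives a positive answer for all closed forms, whose generating series are usually transcendental.

### 2.4. Open questions

Our results do not settle Honda's problem or Bostan's question for arbitrary linear differential equations. It would be interesting to know whether Theorem 4, and the equivalence of (i) and (ii) in Theorem 1, hold for all holonomic sequences.

## 3. The $p$-adic properties of hypergeometric terms

For a rational number $t>0$, we set
$$P(t)=\prod_{1\le i<t}(t-i)=\Gamma(t)/\Gamma(\langle t\rangle).$$
If $s>0$ and $x\in(0,1]$, then
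$$\text{the factors of }P(s+x)\text{ are the numbers }y\equiv s+x \bmod\mathbb Z\text{ such that }0<y\le s.\tag{3.1}$$

Fix $N\mid d$ and a class $j$ modulo $N$. Fix also a function $\gamma:\frac1d\mathbb Z\cap(0,1]\to\mathbb Z$ such that $\sum_x\gamma(x)=0$. For $a\in G$, we define $\gamma^a$ by $\gamma^a(\langle ax\rangle)=\gamma(x)$, and we set
$$P_\gamma(s)=\prod_xP(s+x)^{\gamma(x)},\qquad\xi_a(y)=\sum_x\gamma(x)\big\lfloor y-\langle a(x+\tfrac jN)\rangle\big\rfloor,\qquad w(a)=\xi_a(aj/N).$$
The function $\xi_a$ is $1$-periodic and right-continuous, and it vanishes on $[0,1/d)$. Since $\sum\gamma(x)=0$, for $y\ge0$ we have
$$\xi_a(y)=\sum_x\gamma(x)\,\#\big\{z\equiv a(x+\tfrac jN)\bmod\mathbb Z\ :\ 0<z\le y\big\}.\tag{3.2}$$
The product $P(t)$ has $t-\langle t\rangle$ factors. Hence (3.1) and (3.2) give
$$w(a)=\sum_x\gamma(x)\Big(\langle ax\rangle-\big\langle a(x+\tfrac jN)\big\rangle\Big).\tag{3.3}$$

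From now on, $p$ is an odd prime not dividing $d$. Whenever $p$ is given, $a\in G$ denotes its inverse. The symbol $O(u)$ stands for a $p$-adically integral multiple of $u$.

### 3.1. Valuations

The first lemma is a variant of Christol's formula [Ch], in the step-function form given by Delaygue, Rivoal and Roques [DRR].

**Lemma 1.** *If $s>0$ and $s\equiv j/N\bmod\mathbb Z$, then*
$$v_p\big(P_\gamma(s)\big)=\sum_{i\ge1}\xi_{a^i}(s/p^i).$$
*For $i\le v_p(s)$, the $i$-th summand equals $w(a^i)$.*

*Proof.* By (3.1), the factors of $P(s+x)$ divisible by $p^i$ are the numbers $p^iz$ with $z\equiv a^i(s+x)\bmod\mathbb Z$ and $0<z\le s/p^i$. The formula then follows from (3.2). If $i\le v_p(s)$, then $s/p^i\equiv a^ij/N\bmod\mathbb Z$, which gives the last assertion. ∎

**Lemma 2.** *Let $K$ be a number field, $R\in K(s)^\times$ and $s_0>0$. Assume that, for almost all primes $\mathfrak p$ of $K$, the number $R(s)P_\gamma(s)$ is $\mathfrak p$-integral for all $s\ge s_0$ congruent to $j/N$ modulo $\mathbb Z$. Then $\xi_a\ge0$ for all $a\in G$.*

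*Proof.* Otherwise some $\xi_a$ is negative on an interval $I\subset[1/d,1)$ of positive length. Choose a large prime $p\equiv a^{-1}\bmod d$ and a prime $\mathfrak p\mid p$.

There are at least $p|I|-1$ numbers $s\equiv j/N$ with $s/p\in I$. They exceed $s_0$ and are distinct modulo $p$. Hence $R(s)$ is a $\mathfrak p$-adic unit for one of them. Since $s/p^2<1/d$, Lemma 1 gives $v_p(P_\gamma(s))=\xi_a(s/p)<0$, a contradiction. ∎

### 3.2. The action of Frobenius

The next lemma is a version, for fractional arguments, of Dwork's congruence for Pochhammer symbols [Dw, Lemma 1].

**Lemma 3.** *If $s>0$ and $s\equiv aj/N\bmod\mathbb Z$, then*
$$P_\gamma(ps)=\theta_p(\gamma,j)\,P_{\gamma^a}(s)\,\big(1+O(ps)\big),$$
*where*
$$\theta_p(\gamma,j)=(-1)^{w(1)}p^{w(a)}\prod_x\left(\frac{\Gamma_p(x)}{\Gamma_p(\langle x+j/N\rangle)}\right)^{\gamma(x)}.$$

*Proof.* By (3.1), the factors of $P(ps+x)$ divisible by $p$ are exactly $p$ times the factors of $P(s+\langle ax\rangle)$.

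The quotient $\Gamma_p(y+1)/\Gamma_p(y)$ equals $-y$ if $y$ is a unit and $-1$ otherwise. Thus the product of the remaining factors is
$$(-1)^{\nu}\,\Gamma_p(ps+x)/\Gamma_p(\langle x+j/N\rangle),$$
where $\nu$ is the total number of factors of $P(ps+x)$.

Raise to the power $\gamma(x)$ and multiply over $x$. By (3.2), the exponents of $-1$ and of $p$ are $\xi_1(ps)=w(1)$ and $\xi_a(s)=w(a)$. Finally, $\Gamma_p(ps+x)=\Gamma_p(x)(1+O(ps))$ because $p$ is odd [Ro, Chapter 7]. ∎

### 3.3. Terms and their types

A *term* is a sequence $t$ that vanishes outside one class $j$ modulo $N$ and is given on this class, for large $m$, by
$$t(m)=R(s)\,z^m\,P_\gamma(s),\qquad s=m/N,\quad R\in\overline{\mathbb Q}(s)^\times,\quad z\in\overline{\mathbb Q}^\times.$$
Its *type* is $(j,z^N,\gamma)$. The type is determined by the rational function
$$\frac{t(m+N)}{t(m)}=z^N\,\frac{R(s+1)}{R(s)}\prod_x(s+x)^{\gamma(x)}.\tag{3.4}$$
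Indeed, $z^N$ is its value at infinity, and $\gamma(x)$ is the sum of its orders at the points of $-x+\mathbb Z$.

If $s=n+j/N$ and $\alpha\in\mathbb Q\setminus\mathbb Z_{\le0}$, then $(\alpha)_n/P(s+\langle\alpha-j/N\rangle)$ is a rational function of $s$. Hence every closed form is, for large $m$, a sum of terms of distinct types. The following fact is classical.

**Lemma 4.** *Let $t_1,\dots,t_n$ be terms of distinct types supported on the same class. There is a recurrence operator with coefficients in $\overline{\mathbb Q}[s]$ that kills $t_2,\dots,t_n$ and multiplies $t_1$ by a nonzero rational function. In particular, terms of distinct types are linearly independent.*

*Proof.* By (3.4), a first-order operator in the shift $m\mapsto m+N$ kills $t_n$. It multiplies each other $t_i$ by a nonzero rational function, because the quotients (3.4) are distinct. We conclude by induction on $n$. ∎

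## 4. Proof of Theorem 2

We take $j=1$ and
$$\gamma(x)=\#\{i:\langle\alpha_i-1/N\rangle=x\}-\#\{i:\langle\beta_i-1/N\rangle=x\}.\tag{4.1}$$
The two definitions of $\xi_a$ then agree, and $\eta=k+w$. The group $H$ consists of the $a\equiv1\bmod N$ such that $\gamma^a=\gamma$. In particular, $\eta$ is constant on the cosets of $H$.

By $(C_1)$, for $m=Nn+1$ and $s=m/N$, we have
$$b_m=c^n\,m^k\,P_\gamma(s)/P_\gamma(1/N).\tag{4.2}$$
Since $p>d$, the number $P_\gamma(1/N)$ is a unit. Lemma 1 gives
$$v_p(b_m)=\sum_{i\le v_p(m)}\eta(a^i)+\sum_{i>v_p(m)}\xi_{a^i}(s/p^i).\tag{4.3}$$

Set $e=\sum_{i=1}^h\eta(a^i)$. By $(C_3)$ we have $e\ge h-1$, with equality exactly when no $\eta(p^i)$ exceeds $1$. Write $v_p(m)=\nu h+l$ with $0\le l<h$. Then (4.3), $(C_2)$ and $(C_3)$ yield
$$v_p(b_m)\ge\nu e+l.\tag{4.4}$$
If $e\ge h$, this shows that $L\in\mathbb Z_p[[x]]$.

Assume now that $e=h-1$, and set $q=p^h$. Then $q\equiv1\bmod N$ and $\gamma^{a^h}=\gamma$. Let $m\equiv1\bmod N$. Applying Lemma 3 successively to the pairs $(\gamma^{a^i},a^i)$ for $0\le i<h$, we obtain
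$$P_\gamma(qs)=(-p)^{e-hk}\prod_{i=0}^{h-1}\prod_x\left(\frac{\Gamma_p(\langle a^ix\rangle)}{\Gamma_p(\langle a^i(x+1/N)\rangle)}\right)^{\gamma(x)}P_\gamma(s)\,\big(1+O(pm)\big).$$
The inner product depends only on the coset $a^iH$, so we may replace $a^i$ by $p^i$ in the double product.

Since $c/\omega(c)\in1+p\mathbb Z_p$ and $m\equiv1\bmod N$, we also have
$$c^{(q-1)m/N}=\omega(c)^{(q-1)/N}\big(1+O(pm)\big).$$
Together with (4.2), these formulas give
$$b_{qm}=p^{h-1}u\,b_m\,\big(1+O(pm)\big).$$
As $b_m\in\mathbb Z_p$ by (4.4), we deduce that $b_{qm}-p^{h-1}ub_m\in qm\mathbb Z_p$. This also holds when $m\not\equiv1\bmod N$, since both terms then vanish.

If $q\nmid m$, then (4.4) gives $b_m\in m\mathbb Z_p$. Hence (1.1) holds with $u_1=\dots=u_{h-1}=0$ and $u_h=u$, and Theorem A completes the proof. ∎

## 5. Proof of Theorem 1

### 5.1. The implications (iii) ⇒ (i) ⇒ (ii)

The first implication follows from Theorems A and 2.

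Assume that $F$ is $p$-integral. If $L$ is $p$-integral, then $b_{pm}\equiv0\equiv b_pb_m\bmod p$. Otherwise (1.1) shows by induction that all the $b_m$ lie in $\mathbb Z_p$, and then that $b_{pm}\equiv u_1b_m\bmod p$. Taking $m=1$ gives $u_1\equiv b_p$. This proves (ii).

### 5.2. The implication (ii) ⇒ (iii)

*Step 1: reduction to a term.* Fix a prime $p$, an extension of $v_p$ to $\overline{\mathbb Q}$, and a lower parameter $\beta$. Let $i_0\in\{0,\dots,n-1\}$ maximize $v_p(\beta+i_0)$. Then $v_p(\beta+i)\le v_p(i-i_0)$ for $i\ne i_0$, and $v_p(\beta+i_0)=O(\log n)$. Hence $v_p((\beta)_n)\le n+O(\log n)$.

It follows that $v_p(Q(n))$ is bounded below by a linear function of $n$. Since $f$ is almost integral, it is a $G$-function. By Theorem B, the irrational parameters contribute to $Q(n)$ a factor $\Pi(n)$, where $\Pi\in\mathbb Q[n]$ has no rational root.

Define $d$, $\gamma$ and $H$ from the rational parameters alone, as in (4.1). Then
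$$b_m=c^nR(s)P_\gamma(s)\qquad(m=Nn+1,\ s=m/N)$$
for some $R\in\mathbb Q(s)^\times$. Lemma 2 shows that $\xi_a\ge0$ for all $a$.

*Step 2: the function $\eta$.* Let $k$ be the order of $R$ at $0$, and set $\eta=k+w$. By (4.2), this agrees with our earlier notation once $(C_1)$ is known.

For all large $p$ and all $m\equiv1\bmod N$ divisible by $p$, we have $v_p(R(s))=k\,v_p(m)$. So (4.3) holds for these $m$.

Given $a\in G$, let $m_a\in\{1,\dots,N\}$ be congruent to $a$ modulo $N$. For large $p\equiv a^{-1}\bmod d$, formula (4.3) becomes
$$v_p(b_{pm_a})=\eta(a).\tag{5.1}$$
Hence $\eta\ge0$. If $\eta\ge1$ on $G$, then (4.3) shows that $L$ is almost integral, and (iii) holds.

*Step 3: the zeros of $\eta$.* We now assume that $\eta(a)=0$ for some $a$. We turn congruences at infinitely many primes into an identity between conjugate series, as is done in [DRR] and [DR1].

Let $p\equiv a^{-1}\bmod d$ be large. By (5.1) and (ii), $b_pb_{m_a}$ is a unit. In particular $b_{m_a}\ne0$. Hence $m_a=1$, $a\equiv1\bmod N$, and $b_p$ is a unit.

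Fix $m=Nn+1$. For large $p\equiv a^{-1}\bmod d$, Assertion (ii) and Lemma 3 give
$$b_m\equiv\frac{b_{pm}}{b_p}=c^{pn}\,\frac{R(ps)}{R(p/N)}\,\frac{P_\gamma(ps)}{P_\gamma(p/N)}\equiv c^nm^k\,\frac{P_{\gamma^a}(s)}{P_{\gamma^a}(1/N)}\pmod p.$$
The two extreme members do not depend on $p$. By Dirichlet's theorem they are equal.

A term determines its type, so $\gamma^a=\gamma$, that is $a\in H$. It follows that $R$ is a constant multiple of $s^k$. Computing $b_{m+N}/b_m$ in two ways, we obtain
$$\prod_{i=1}^r\frac{s+\alpha_i-1/N}{s+\beta_i-1/N}=\Big(\frac{s+1}{s}\Big)^k\prod_x(s+x)^{\gamma(x)}.$$
Since $\boldsymbol\alpha$ and $\boldsymbol\beta$ are disjoint, all the parameters are rational and $(C_1)$ holds.

We have shown that every zero of $\eta$ lies in $H$. Moreover $\eta(1)=\eta(a)=0$, so $(C_3)$ holds. Condition $(C_2)$ was obtained in Step 1. ∎

### 5.3. A complement on the additive case

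Assume that the irrational parameters are paired as in Theorem B. By Step 1, this is necessary for $L$ to be almost integral. Let $L_0$ be obtained from $L$ by deleting these parameters. We claim that $L$ is almost integral if and only if $L_0$ is.

The coefficients of $L$ are those of $L_0$ multiplied by $\Pi(n)$, which gives one direction.

Conversely, assume that $L$ is almost integral. Then $\xi_a\ge0$ for all $a$, so $P_\gamma(s)$ is almost integral by Lemma 1. The coefficients of $L_0$ have the form $c^nR_0(s)P_\gamma(s)$, where $R_0$ has only rational poles. If one of them is not integral at a large prime $p$, then $s$ is congruent to a pole of $R_0$ modulo $p$. As $\Pi$ has no rational root, $\Pi(n)$ is then a unit. The corresponding coefficient of $L$ is not $p$-integral, a contradiction.

## 6. Proof of Theorem 3

By $(C_1)$, it suffices to bound the order $d$ of the point
$$v=(1/N,\boldsymbol\alpha,\boldsymbol\beta)\in(\mathbb R/\mathbb Z)^{2r+1}.$$

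We first bound $H$. It fixes $1/N$ modulo $\mathbb Z$ and permutes the support of $\gamma$, which has at most $2r$ elements. By $(C_1)$ and disjointness, $\alpha_i\equiv\beta_j\bmod\mathbb Z$ is possible only if both are congruent to $1/N$. Hence an element of $H$ acting trivially on the support of $\gamma$ fixes $v$, and
$$\#H\le(2r)!.\tag{6.1}$$

We call *pattern* of a point of $(\mathbb R/\mathbb Z)^{2r+1}$ the list of the relations $<$, $=$, $>$ among $0$ and the fractional parts of its coordinates. We have
$$\eta(a)-k=\#\big\{i:0<\{a\alpha_i\}\le\{a/N\}\big\}-\#\big\{i:0<\{a\beta_i\}\le\{a/N\}\big\},$$
and this depends only on the pattern of $av$. By $(C_3)$, it follows that
$$\text{if }a\in G\text{ and }av\text{ has the same pattern as }v,\text{ then }a\in H.\tag{6.2}$$

Assume for contradiction that there is a sequence of such points $v$ with $d\to\infty$. We may suppose that they all have the same pattern. We now use the classical equidistribution of Galois orbits of torsion points, whose proof we recall in the form needed.

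Choose a primitive sublattice $\Lambda\subset\mathbb Z^{2r+1}$ of maximal rank such that, along some subsequence, $\chi\cdot v$ is constant for each $\chi\in\Lambda$. We pass to this subsequence.

If $\chi\notin\Lambda$, then the order $n$ of $\chi\cdot v$ tends to infinity. Otherwise the saturation of $\Lambda+\mathbb Z\chi$ would take constant values along a further subsequence, contradicting maximality.

Let $Y$ be the set of the points $y$ such that $\chi\cdot y=\chi\cdot v$ for all $\chi\in\Lambda$. It is a translate of a subtorus, and it does not depend on $v$. Let $M$ be the order of the group $\Lambda\cdot v$, so that $M\mid d$. Set $G_M=\{a\in G:a\equiv1\bmod M\}$. Then $G_Mv\subset Y$.

For $\chi\notin\Lambda$, we have
$$\Big|\frac1{\#G_M}\sum_{a\in G_M}e^{2\pi ia\chi\cdot v}\Big|\le\sum_{\psi\bmod M}\Big|\frac1{\#G}\sum_{a\in G}\psi(a)e^{2\pi ia\chi\cdot v}\Big|\le\varphi(M)\frac{\sqrt n}{\varphi(n)}\longrightarrow0.$$
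Here $\psi$ runs over the Dirichlet characters modulo $M$. Each inner average is either $0$ or a Gauss sum modulo $n$ divided by $\varphi(n)$. By Weyl's criterion, the sets $G_Mv$ become equidistributed in $Y$.

The equalities in the common pattern are given by characters vanishing on all the $v$. These characters lie in $\Lambda$, so the equalities hold on all of $Y$. The points of $Y$ with this pattern therefore form a nonempty open subset of $Y$.

By (6.2), a positive proportion of $G_M$ lies in $H$. Since $\#G_M=\varphi(d)/\varphi(M)\to\infty$, this contradicts (6.1). ∎

## 7. Proof of Theorem 4 and of its corollary

### 7.1. A lemma on values of $\Gamma_p$

**Lemma 5.** *Assume that $w(a)$ takes a constant value $w$ on $G$. Then there is a nonzero squarefree polynomial $W\in\mathbb Q[X]$, independent of $p$, that vanishes at $p^{-w}\theta_p(\gamma,j)$.*

*Proof.* We use the following theorem of Koblitz and Ogus [KO]. Let $\mathbf n=\sum_yn(y)[y]$ be an integer combination of classes $y\in\frac1d\mathbb Z/\mathbb Z$ such that $\sum_yn(y)\langle ay\rangle$ does not depend on $a\in G$. Then a positive multiple of $\mathbf n$ is an integer combination of the elements
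$$[0],\qquad[y]+[-y],\qquad[gy]-\sum_{i=0}^{g-1}[y+i/g]\quad(g\mid d).$$
By (3.3), this applies to $\mathbf n=\sum_x\gamma(x)\big([x]-[x+j/N]\big)$.

It therefore suffices to show that, for each of these generators, the product $\prod_y\Gamma_p(\langle y\rangle)^{n(y)}$ has its $4d$-th power in a finite subset of $\mathbb Q^\times$ independent of $p$. For the first two kinds, the product is $\pm1$.

For the third kind, let $x=\langle gy\rangle$. Let $x_0\in\{1,\dots,p\}$ be congruent to $x$ modulo $p$, and set $x_1=(x_0-x)/p\in\frac1d\mathbb Z\cap[0,1)$. The multiplication formula [Ro, Chapter 7, §1] reads
$$\prod_{i=0}^{g-1}\Gamma_p\Big(\frac{x+i}{g}\Big)=\varepsilon\,g^{1-x_0}\,(g^{p-1})^{x_1}\,\Gamma_p(x),\qquad\varepsilon^4=1.$$
The $4d$-th power of the factor in front of $\Gamma_p(x)$ is $g^{4d(1-x-x_1)}$, which takes finitely many rational values. ∎

### 7.2. Proof of Theorem 4

For large $m$, write $b_m=t_1(m)+\dots+t_n(m)$, where the $t_i$ are terms of distinct types with data $(j_i,z_i,\gamma_i,R_i)$. We denote by $w_i$ the function $w$ attached to $(\gamma_i,j_i)$. Let $\rho_is^{k_i}$ be the leading term of $R_i$ at $s=0$.

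Let $K$ be a Galois number field containing the $z_i$, the coefficients of the $R_i$ and the $d$-th roots of unity. Fix $\sigma\in\mathrm{Gal}(K/\mathbb Q)$. We consider the large unramified primes $\mathfrak p\mid p$ of $K$ with Frobenius $\sigma$. By Chebotarev's theorem there are infinitely many of them, and they all give the same $a\in G$. Set
$$e_i(m)=s^{k_i}\,\sigma(z_i)^m\,P_{\gamma_i^a}(s)\quad\text{if }m\equiv aj_i\bmod N,$$
and $e_i(m)=0$ otherwise. The $e_i$ are terms of distinct types. Set also $\lambda_i=\rho_i\,p^{k_i}\,\theta_p(\gamma_i,j_i)$.

*Step 1: Frobenius permutes the terms.* For fixed $m$ and large $\mathfrak p$, Lemma 3 gives
$$t_i(pm)=\lambda_i\,e_i(m)\,\big(1+O(p)\big).\tag{7.1}$$
By Lemma 4, we can choose $m_1,\dots,m_n$ such that the matrix $E=(e_i(m_l))_{l,i}$ is invertible. Define $(\mu_i)_i=E^{-1}(b_{m_l})_l\in K^n$.

By (7.1), we have $(b_{pm_l})_l=E_{\mathfrak p}\,(\lambda_i)_i$ for a matrix $E_{\mathfrak p}\equiv E\bmod\mathfrak p$. For large $\mathfrak p$, this matrix is invertible over the $\mathfrak p$-adic integers. Since $b_{pm_l}\equiv b_{m_l}$, the $\lambda_i$ are integral and
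$$\lambda_i\equiv\mu_i\pmod{\mathfrak p}.\tag{7.2}$$
Thus, for each fixed $m\ge1$, the congruence $b_m\equiv\sum_i\mu_ie_i(m)$ holds modulo infinitely many $\mathfrak p$. Therefore
$$b_m=\sum_i\mu_i\,e_i(m)\qquad(m\ge1).\tag{7.3}$$
By Lemma 4, all the $\mu_i$ are nonzero, and the $\mu_ie_i$ are the $t_i$ in some order. In particular $R_i=\rho_is^{k_i}$. We use this expression to define $t_i(m)$ for all $m\ge1$, and then $b_m=\sum_it_i(m)$ for all $m\ge1$.

*Step 2: the congruence (7.2) is an equality.* By (7.2), $\lambda_i$ is a unit for large $\mathfrak p$. Hence $k_i+w_i(a)=0$. Letting $\sigma$ vary, we obtain
$$w_i(a)=-k_i\qquad\text{for all }a\in G.\tag{7.4}$$
By Lemma 5, $\lambda_i/\rho_i$ is a root of a fixed squarefree polynomial $W_i$. Since (7.2) holds for infinitely many $\mathfrak p$, the number $\mu_i/\rho_i$ is also a root of $W_i$. For large $p$, the roots of $W_i$ are distinct modulo $p$. Hence $\lambda_i=\mu_i$.

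*Step 3: each term is almost integral.* Since $(b_m)$ is almost integral, Lemmas 4 and 2 show that the functions $\xi_a$ attached to each $t_i$ are nonnegative. For large $\mathfrak p$ and all $m\ge1$, Lemma 1 and (7.4) then give
$$v_{\mathfrak p}\big(t_i(m)\big)\ge\sum_{l\le v_p(m)}\big(k_i+w_i(a^l)\big)=0.$$

*Step 4: conclusion.* As $\mathfrak p$ is unramified, we have $z_i^p=\sigma(z_i)(1+O(p))$. Hence $z_i^{pm}=\sigma(z_i)^m(1+O(pm))$. Lemma 3 and Steps 1 and 2 now give, for large $\mathfrak p$ and all $m\ge1$,
$$t_i(pm)=\mu_i\,e_i(m)\,\big(1+O(pm)\big).\tag{7.5}$$
Each $\mu_ie_i(m)$ is integral by Step 3. Summing over $i$ and using (7.3), we obtain $b_{pm}-b_m\in pm\mathbb Z_p$. There are only finitely many $\sigma$, so this holds for almost all $p$. ∎

### 7.3. Proof of the Corollary

If $N=1$, then $w=0$, $\theta_p(\gamma,j)=1$ and $P_\gamma(m)=\prod_x(x)_m^{\gamma(x)}$.

Assume that $(b_m)$ is almost integral and satisfies the Gauss congruences for almost all $p$. The proof above gives $k_i=0$ and $\mu_i=\rho_i$. Step 3 is then Condition 1, and Step 1 is Condition 2.

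Conversely, Condition 1 and Lemma 1 show that each summand is almost integral. Lemma 3 gives (7.5) with $\mu_i=\rho_i$, and Condition 2 gives (7.3). We conclude as in Step 4. ∎
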